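\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ve{\varepsilon}

\title{\bf Transversality and symbolic dynamics\\ in the Sitnikov problem for every eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Sitnikov problem with an arbitrary eccentricity $e\in\,]0,1[$. We prove that a body crossing the plane of the primaries only once gains energy if the primaries are receding at the crossing, and loses energy if they are approaching. The incoming and outgoing parabolic curves meet at exactly two points, and both intersections are transversal. Thus the discrete set of eccentricities left open by the theory of Alekseev and Moser is empty. For every $e$ we also obtain a one-to-one coding of the solutions with long excursions.
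\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 70F07, 37N05, 34C28.}

\section{Introduction}

The Sitnikov problem is the standard example of chaotic motion in Celestial Mechanics. Two primaries of mass $1/2$ describe Keplerian ellipses of eccentricity $e$ and period $2\pi$. A massless body moves along the line orthogonal to their plane through the centre of mass. Its height satisfies
\begin{equation}\label{sit}
\ddot z=-\frac{z}{(z^2+r(t)^2)^{3/2}},\qquad r=\frac{1-e\cos E}{2},\qquad t=E-e\sin E .
\end{equation}
Sitnikov \cite{Si} used this model to exhibit the first oscillatory motions. Alekseev \cite{Al} and Moser \cite{Mo} then showed that the numbers of revolutions of the primaries between consecutive zeros of $z$ can be prescribed arbitrarily, provided they are large. Their theory rests on one geometric fact. On the section $z=0$, the curve of solutions escaping parabolically in the future must cross transversally the curve of those escaping parabolically in the past. We will prove that this happens for every $e\in\,]0,1[$, and we will find all the intersections of the two curves.

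For $e=0$ the equation is autonomous and the two curves coincide. Transversality is classically obtained by expanding at $e=0$, as in \cite{Mo}; see also the approach by Melnikov's method in \cite{DH}. The dependence on the parameter is analytic, so the conclusion extends to all $e\in\,]0,1[$ outside a discrete set, as noted in \cite{Mo}. This argument does not locate the exceptional set, and so it says nothing about a prescribed value of $e$. As far as we know, it has remained open whether the set is empty. Related problems show similar restrictions. In the planar circular restricted problem transversality holds for all mass ratios when the Jacobi constant is large \cite{GMS}. In the restricted isosceles problem, variational methods give oscillatory motions outside a null set of angular momenta \cite{PT}. Variational methods also realize symbolic sequences in the collision limit $e=1$ of \eqref{sit}, see \cite{Sh}.

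Our proof uses no small parameter. In place of the Melnikov integral we have an exact formula, which expresses the distance between the two curves as the integral of an odd periodic function against a positive weight. The weight depends on the unknown solutions, but rough information about its shape decides the sign of the integral. Two facts make this possible. The force divided by $z$ is decreasing in $z>0$, so that Sturm comparison is available. Moreover, in terms of the eccentric anomaly, which is the regularizing time of the primaries,
\begin{equation}\label{dot}
\frac{d}{dt}\,r(t)^2=\frac e2\,\sin E .
\end{equation}
This stays bounded as the primaries approach collision, and therefore a single estimate covers all eccentricities. The same estimate applies to hyperbolic motions and gives the sign of the energy exchanged in any fly-by.

Once transversality is known we glue long excursions by a contraction argument, in the manner of the anti-integrable limit of Aubry and Abramovici \cite{AA}. The description of escape by shooting from $z=0$ goes back to \cite{Al,Mo}, and comparison arguments for \eqref{sit} can be found in \cite{Al,Or}. We include proofs of everything we use.

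The paper continues as follows. Section \ref{s2} contains the comparison formula. The results are stated precisely in Section \ref{s3}. Section \ref{s4} deals with solutions having one zero and Section \ref{s5} with solutions having many. The last section discusses final motions, first integrals and the limits of the method.

\section{Escaping solutions and a comparison formula}\label{s2}

Let $\mathcal R$ be the class of $\mathcal C^1$ functions $\rho:[0,\infty[\,\to\R$ with
$$
\inf\rho>0,\qquad \rho\le 1,\qquad |\dot\rho|\le \tfrac12 .
$$
We write $h(z,\rho)=(z^2+\rho)^{-3/2}$ and $f(z,\rho)=z\,h(z,\rho)$. For $\rho\in\mathcal R$ we consider
\begin{equation}\label{gen}
\ddot z=-f(z,\rho(t)),\qquad z(0)=0,\quad \dot z(0)=u>0 .
\end{equation}
The solution is strictly concave while it is positive. Hence either it \emph{returns} to zero, or it \emph{escapes}, meaning that $\dot z>0$ for all $t\ge0$ and $z\to\infty$. In the second case $\dot z$ has a limit $w\ge0$. The solution is \emph{parabolic} if $w=0$ and \emph{hyperbolic} if $w>0$.

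An escaping solution can be parametrized by its height. Since $f(z,1)\le f(z,\rho)\le z^{-2}$, we obtain
\begin{equation}\label{speed}
w^2+\frac{2}{\sqrt{z^2+1}}\le \dot z^2\le w^2+\frac 2z .
\end{equation}
In particular the time needed to reach the height $\zeta$ is at most $2^{-1/2}\int_0^\zeta(1+x^2)^{1/4}dx$. This bound is less than $\zeta$ if $\zeta\le1$. By Jensen's inequality it is at most $3$ if $\zeta=3$. Therefore every escaping solution satisfies
\begin{equation}\label{low}
z(t)\ge t\ \text{ on }[0,1],\qquad z(\pi)\ge3,\qquad \liminf_{t\to\infty}t^{-2/3}z(t)>0 .
\end{equation}

\begin{lemma}\label{shoot}
There is a number $V(\rho)$, with $2\le V(\rho)^2\le 2/\sqrt{\inf\rho}$, such that the solution of \eqref{gen} returns if $u<V(\rho)$, is parabolic if $u=V(\rho)$, and is hyperbolic if $u>V(\rho)$. For each $T>\pi$ there is exactly one $u$ for which the first positive zero is $T$.
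\end{lemma}

\begin{proof}
The quantity $\dot z^2-2/z$ increases while $z$ and $\dot z$ are positive. Hence a solution is hyperbolic if and only if this quantity becomes positive before $\dot z$ vanishes. This is an open condition. So is the condition of returning, because zeros are simple. The solution returns if $u^2<2$, by \eqref{speed}. It is hyperbolic if $u^2>2/\sqrt{\inf\rho}$, because $\dot z^2\ge u^2-2/\sqrt{\inf\rho}$ while $\dot z>0$. By connectedness some value of $u$ is parabolic.

Let $z_1,z_2$ correspond to $u_1<u_2$ and put $W=z_1\dot z_2-\dot z_1z_2$. Then $W(0)=0$, and $\dot W=z_1z_2\,(h(z_1,\rho)-h(z_2,\rho))$ is positive while $0<z_1<z_2$. Thus $z_2/z_1$ increases from the value $u_2/u_1$ as long as $z_1>0$.

If $z_1$ escapes, then $z_2-z_1\to\infty$. This difference is eventually convex, since $f$ decreases in $z$ for $z\ge1$. Its slope therefore has a positive limit and $z_2$ is hyperbolic. This proves the first assertion.

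If $z_1$ returns at time $T$, then $W(T)>0$ gives $z_2(T)>0$. So the return time is strictly increasing in $u$. It is continuous and tends to infinity as $u\uparrow V(\rho)$. As $u\downarrow0$ it tends to the first positive zero of the solution of $\ddot y+\rho^{-3/2}y=0$, $y(0)=0$, $\dot y(0)=1$. This zero is at most $\pi$, because $\rho\le1$.
\end{proof}

Now let $z_0,z_1$ be escaping solutions for the coefficients $\rho_0,\rho_1\in\mathcal R$. We denote their initial speeds by $u_0,u_1$ and their final speeds by $w_0,w_1$. The two solutions may coincide. With $\rho_\theta=(1-\theta)\rho_0+\theta\rho_1$, define
$$
q(t)=\int_0^1 f_z\big((1-\theta)z_0+\theta z_1,\rho_1\big)\,d\theta,\qquad
k(t)=\frac32\int_0^1\frac{z_0\,d\theta}{(z_0^2+\rho_\theta)^{5/2}} .
$$
The difference $y=z_1-z_0$ solves
\begin{equation}\label{diff}
\ddot y+q\,y=k\,(\rho_1-\rho_0).
\end{equation}
We have $f_z=(\rho-2z^2)(z^2+\rho)^{-5/2}$. The maximum of $(x-2)(1+x)^{-5/2}$ for $x\ge0$ is $2\cdot5^{-5/2}<1/27$. Together with \eqref{low} this gives
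\begin{equation}\label{qb}
q(t)\le\frac1{27\,t^3}\ \text{ on }]0,1],\qquad q(t)\le0\ \text{ on }[1,\infty[ .
\end{equation}
Also, since $h$ decreases in $z>0$,
\begin{equation}\label{qh}
q=h(z_1,\rho_1)+z_0\,\frac{h(z_1,\rho_1)-h(z_0,\rho_1)}{z_1-z_0}<h(z_1,\rho_1)\qquad\text{for }t>0,
\end{equation}
where the quotient is read as a derivative when $z_0=z_1$.

\begin{lemma}\label{green}
The bounded solutions of $\ddot\eta+q\eta=0$ on $[0,\infty[$ are the multiples of a single solution $\eta$ with $\eta(0)=1$. This solution is positive, it is non-increasing on $[1,\infty[$, and $t\dot\eta(t)\to0$. With $g=k\eta$,
\begin{equation}\label{formula}
\eta(\infty)\,(w_1-w_0)+u_0-u_1=\int_0^\infty(\rho_1-\rho_0)\,g\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{qb}, the solution equal to $1$ at $t=1$ and to $0$ at $t=T$ is convex and decreasing on $[1,T]$. Letting $T\to\infty$ along a sequence, we obtain a solution $\eta$ which is positive, convex and non-increasing on $[1,\infty[$. Then $t|\dot\eta(t)|\le2(\eta(t/2)-\eta(t))\to0$. A nontrivial solution vanishing at $t=1$ is unbounded, by convexity. Hence $\eta$ spans the bounded solutions.

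Put $W=\dot\eta z_1-\eta\dot z_1$. Since $z_1=O(t)$, we have $W(\infty)=-\eta(\infty)w_1\le0$. By \eqref{qh}, $\dot W=(h(z_1,\rho_1)-q)\,\eta z_1$ is positive wherever $t>0$ and $\eta>0$. If $\eta$ had a last zero $t_1\ge0$, it would follow that $W(t_1)<0$. But $W(t_1)=\dot\eta(t_1)z_1(t_1)\ge0$. So $\eta>0$ everywhere and we can normalize it by $\eta(0)=1$.

Finally, \eqref{diff} gives $\frac{d}{dt}(\eta\dot y-\dot\eta y)=(\rho_1-\rho_0)g$. We integrate this identity and use $y=O(t)$. The integral converges because $k=O(t^{-8/3})$.
\end{proof}

We call $g$ the \emph{weight} of the pair $z_0,z_1$.

\section{Main results}\label{s3}

From now on $e\in\,]0,1[$ is fixed and $\rho(t)=r(t)^2$. This function is even, $2\pi$-periodic and strictly increasing on $[0,\pi]$. By \eqref{dot} all its translates belong to $\mathcal R$. The \emph{escape speed} at time $s$ is
$$
v(s)=V(\rho(s+\cdot)).
$$
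By time reversal, the speed needed to escape towards the past from $z(s)=0$ is $v(-s)$. The two parabolic curves mentioned in the Introduction are the graphs of $v(s)$ and $v(-s)$.

\begin{theorem}\label{main1}
For every $e\in\,]0,1[$ the following hold.
\begin{itemize}
\item[(a)] Let $z$ be a solution of \eqref{sit} with exactly one zero $s$, and let $w_\pm=\lim_{t\to\pm\infty}|\dot z(t)|$. Then $w_+-w_-$ is positive, zero or negative according as $\dot r(s)$ is positive, zero or negative.
\item[(b)] The function $v$ is of class $\mathcal C^1$, and
$$
v(s)<v(-s)\quad\text{for }0<s<\pi,\qquad\qquad v'(0)<0<v'(\pi).
$$
\end{itemize}
\end{theorem}

Thus the two parabolic curves meet only when the primaries are at pericentre or at apocentre, and both intersections are transversal. It also follows that a body coming from infinity can turn back after its first crossing only if the primaries are approaching each other at that crossing.

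The second result needs some terminology. A nontrivial solution has at least one zero, because $|z|$ cannot be positive and strictly concave on all of $\R$. Its zeros are simple. They form an increasing family $(t_j)_{j\in K}$, where $K$ is a finite or infinite interval of $\Z$.

\begin{definition}
An \emph{$m$-code} is a family of integers $(n_j)_{j\in K}$, indexed by a non-empty interval of $\Z$, with $n_{j+1}-n_j\ge m$. If a solution has a last zero $t_j$, its \emph{future excess} is $\beta_+=|\dot z(t_j)|-v(t_j)$. If it has a first zero $t_j$, its \emph{past excess} is $\beta_-=|\dot z(t_j)|-v(-t_j)$.
\end{definition}

By Lemma \ref{shoot} an excess is non-negative, and it vanishes exactly when the corresponding end is parabolic.

\begin{theorem}\label{main2}
For every $e\in\,]0,1[$ there are an integer $m\ge1$ and numbers $\delta\in\,]0,\frac14[$ and $\ve>0$ with the following properties.
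\begin{itemize}
\item[(i)] Let $(n_j)_{j\in K}$ be an $m$-code, and prescribe an excess in $[0,\ve]$ at each finite end of $K$. Then \eqref{sit} has a solution, unique up to sign, which has these excesses and whose zeros are $(t_j)_{j\in K}$ with $|t_j-n_j\pi|\le\delta$.
\item[(ii)] Let $z$ be a nontrivial solution whose consecutive zeros are at least $m\pi$ apart and whose excesses, when defined, are at most $\ve$. Then $z$ is one of the solutions in (i).
\end{itemize}
\end{theorem}

\section{Proof in the case of one crossing}\label{s4}

In this section we prove Theorem \ref{main1}. The first step concerns arbitrary coefficients in $\mathcal R$.

\subsection{The shape of the weight}

\begin{lemma}\label{shape}
The weight of any pair of escaping solutions is non-negative, is non-increasing on $[1,\infty[$, and satisfies
$$
g(t)\ge3\,g(\pi)>0\qquad\text{for }\tfrac18\le t\le1 .
$$
\end{lemma}

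\begin{proof}
We write $z=z_0$ and $w=w_0$. For $t\ge1$ we have $z\ge1$, and \eqref{speed} gives $\dot z\ge2^{1/4}z^{-1/2}$. The derivative of $z(z^2+\rho_\theta)^{-5/2}$ has the sign of
$$
(\rho_\theta-4z^2)\dot z-\tfrac52 z\dot\rho_\theta\le-3\cdot2^{1/4}z^{3/2}+\tfrac54z<0 .
$$
So $k$ decreases on $[1,\infty[$, and by Lemma \ref{green} so does $g$.

Fix $t\in[\frac18,1]$. We claim that
\begin{equation}\label{kr}
k(t)\ge4\,k(\pi).
\end{equation}
Put $\zeta=z(t)$, so that $\zeta\ge\frac18$ by \eqref{low}. We have
$$
\tfrac23k(t)\ge\zeta(1+\zeta^2)^{-5/2},\qquad \tfrac23k(\pi)\le z(\pi)^{-4}.
$$
Suppose first that $\zeta\le\frac53$. The function $\zeta(1+\zeta^2)^{-5/2}$ first increases and then decreases, and it exceeds $\frac1{18}$ at both $\frac18$ and $\frac53$. Since $z(\pi)\ge3$, we get $k(t)/k(\pi)\ge81/18$.

Suppose now that $\zeta>\frac53$, and put $\tau(x)=\int_0^x(w^2+2/y)^{-1/2}dy$. The upper bound in \eqref{speed} gives $\tau(\zeta)\le t\le1$. A change of variable gives $\tau(2\zeta)\le2^{3/2}\tau(\zeta)$. For $z\ge\frac53$ we have $z/\sqrt{z^2+1}\ge5/\sqrt{34}>(10/11)^2$. The lower bound in \eqref{speed} then yields $\dot z\ge\frac{10}{11}(w^2+2/z)^{1/2}$. So the time needed to rise from $\zeta$ to $2\zeta$ is at most $\frac{11}{10}(2^{3/2}-1)<\pi-1$. Hence $z(\pi)\ge2\zeta$ and
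$$
\frac{k(t)}{k(\pi)}\ge16\,(1+\zeta^{-2})^{-5/2}\ge16\left(\frac{25}{34}\right)^{5/2}>7 .
$$
This proves \eqref{kr}.

It remains to control $\eta$. Let $M$ be its maximum on $[t,\infty[$, which is attained in $[t,1]$. Since $\dot\eta(1)\le0$, it follows from \eqref{qb} that for $\sigma\in[t,1]$
$$
\dot\eta(\sigma)=\dot\eta(1)+\int_\sigma^1q\eta\le\frac{M}{54\,\sigma^2}.
$$
Therefore $M-\eta(t)\le M/(54t)\le\frac4{27}M$, and so $\eta(t)\ge\frac{23}{27}\eta(\pi)$. We conclude by \eqref{kr}, since $4\cdot\frac{23}{27}>3$.
\end{proof}

\subsection{An oscillatory integral}

We say that a continuous function $d:\R\to\R$ is \emph{admissible} if it is odd, $2\pi$-periodic, positive on $]0,\pi[$ and non-decreasing on $[0,\frac14]$.

\begin{lemma}\label{osc}
If $d$ is admissible and $g$ is a weight, then $\int_0^\infty d(t)g(t)\,dt>0$.
\end{lemma}

\begin{proof}
The integral over $[2j\pi,2(j+1)\pi]$ equals
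$$
\int_0^\pi d(t)\,\big[g(2j\pi+t)-g(2(j+1)\pi-t)\big]\,dt .
$$
For $j\ge1$ it is non-negative, by the monotonicity of $g$. For $j=0$ put $\gamma=g(\pi)$. We have $g(2\pi-t)\le\gamma$ on $[0,\pi]$. Moreover $g\ge0$ on $[0,\frac18]$, $g\ge3\gamma$ on $[\frac18,1]$ and $g\ge\gamma$ on $[1,\pi]$. So this term is at least
$$
-\gamma\int_0^{1/8}d+2\gamma\int_{1/8}^{1}d .
$$
This is positive because $\int_0^{1/8}d\le\int_{1/8}^{1/4}d$.
\end{proof}

\begin{lemma}\label{adm}
The functions $\dot\rho(t)$ and $-\dot\rho(\pi+t)$ are admissible. So is $d_s(t)=\rho(s+t)-\rho(s-t)$ for every $s\in\,]0,\pi[$.
\end{lemma}

\begin{proof}
All these functions are odd and $2\pi$-periodic. The value $E=\pi/2$ corresponds to $t=\pi/2-e$, which lies between $\frac12$ and $\pi-\frac12$. So, by \eqref{dot},
\begin{equation}\label{mono}
\dot\rho>0\text{ on }]0,\pi[,\qquad \dot\rho\text{ increases on }[0,\tfrac12],\qquad \dot\rho\text{ decreases on }[\pi-\tfrac12,\pi].
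\end{equation}
Since $-\dot\rho(\pi+t)=\dot\rho(\pi-t)$, this settles the first two functions.

For $s,t\in\,]0,\pi[$ the distance from $s+t$ to $2\pi\Z$ is larger than $|s-t|$. Hence $d_s(t)>0$. Let now $0\le t\le\frac14$ and consider $\dot d_s(t)=\dot\rho(s+t)+\dot\rho(s-t)$. If $t\le s\le\pi-t$, both terms are non-negative. If $s<t$, the sum is $\dot\rho(t+s)-\dot\rho(t-s)$. If $\sigma=\pi-s<t$, it is $\dot\rho(\pi-t-\sigma)-\dot\rho(\pi-t+\sigma)$. Both differences are non-negative by \eqref{mono}.
\end{proof}

\subsection{Long arcs}

By Lemma \ref{shoot}, when $s'-s>\pi$ there is a unique solution of \eqref{sit} which vanishes at $s$ and $s'$ and is positive in between. We call it the \emph{arc} from $s$ to $s'$, and we denote its initial speed by $a(s,s')$. By time reversal its final speed is $a(-s',-s)$. Let $\eta_s$ and $g_s$ be given by Lemma \ref{green} when $\rho_0=\rho_1=\rho(s+\cdot)$ and $z_0=z_1$ is the parabolic solution.

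\begin{lemma}\label{arcs}
The functions $a$ and $v$ are of class $\mathcal C^1$, and
\begin{equation}\label{vp}
v'(s)=-\int_0^\infty\dot\rho(s+t)\,g_s(t)\,dt .
\end{equation}
As $s'-s\to\infty$, the function $R(s,s')=a(s,s')-v(s)$ and its two partial derivatives tend to zero, uniformly in $s$.
\end{lemma}

\begin{proof}
Let $z$ be the arc from $s$ to $s'$, with initial speed $a$ and final speed $b$. Let $\xi$ be a solution of the linearized equation $\ddot\xi+f_z(z,\rho)\xi=0$. Then $W=\dot\xi z-\xi\dot z$ satisfies $\dot W=(h-f_z)\xi z$, and $h>f_z$ on $]s,s'[$.

If $\xi(s)=0<\dot\xi(s)$, it follows that $\xi/z$ increases and that $\xi(s')=W(s')/b>0$. So $a$ is $\mathcal C^1$ by the implicit function theorem. Symmetrically, a solution $\xi$ with $\xi(s')=0>\dot\xi(s')$ is positive on $[s,s'[$, and $\xi/z$ decreases on $]s,s'[$. We fix such a solution $\xi$.

The derivative of the arc with respect to $s$ solves the linearized equation, with values $-a$ at $s$ and $0$ at $s'$. The derivative with respect to $s'$ has values $0$ at $s$ and $b$ at $s'$. Using $\ddot z(s)=0$ and the constancy of Wronskians, we find
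\begin{equation}\label{da}
\partial_sa=-a\,\frac{\dot\xi(s)}{\xi(s)},\qquad
\partial_{s'}a=-b\,\frac{\dot\xi(s')}{\xi(s)}=\frac{b^2}{\xi(s)}\,\lim_{t\uparrow s'}\frac{\xi(t)}{z(t)} .
\end{equation}

Take sequences $s_n\to s$ and $s_n'\to\infty$, with corresponding $z_n,a_n,b_n,\xi_n$. The speeds are bounded by Lemma \ref{shoot}. They stay away from zero, since solutions with small initial speed return before time $s_n+\pi+1$. Every limit of the arcs is therefore an escaping solution starting at $s$. It is not hyperbolic, because that is an open condition on the initial time and speed. So $z_n$ converges, uniformly on compact sets, to the parabolic solution $z_*$ starting at $s$, and $a_n\to v(s)$.

Normalize $\xi_n$ by $\xi_n(s_n)^2+\dot\xi_n(s_n)^2=1$. Every limit $\xi_*$ is a nontrivial solution of the equation linearized along $z_*$. It is non-negative on $[s,\infty[$, and $\xi_*/z_*$ is non-increasing. Thus $\xi_*$ is $o(t)$ and eventually convex, hence bounded. By Lemma \ref{green} it is a positive multiple of $\eta_s(\cdot-s)$. The first formula in \eqref{da} gives
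$$
\partial_sa(s_n,s_n')\to\omega(s):=-v(s)\dot\eta_s(0).
$$
For each fixed $t>s$ and large $n$, the limit in the second formula is at most $\xi_n(t)/z_n(t)$. This converges to $\xi_*(t)/z_*(t)$, which is arbitrarily small when $t$ is large. Hence $\partial_{s'}a(s_n,s_n')\to0$.

The sequences were arbitrary and the equation is periodic. So $v$ and $\omega$ are continuous, and the three limits are uniform in $s$. Consequently $v$ is $\mathcal C^1$ and $v'=\omega$.

Finally, let $z$ be the parabolic solution for $\rho(s+\cdot)$. Differentiating its equation we get
$$
\frac{d}{dt}\big(\dot\eta_s\dot z-\eta_s\ddot z\big)=-\dot\rho(s+t)\,g_s(t).
$$
The expression in parentheses equals $v(s)\dot\eta_s(0)$ at $t=0$ and vanishes at infinity. This proves \eqref{vp}.
\end{proof}

\subsection{Conclusion}

Let $0<s<\pi$. Take $\rho_1(t)=\rho(s+t)$ and $\rho_0(t)=\rho(s-t)=\rho(t-s)$, so that $\rho_1-\rho_0=d_s$. By Lemmas \ref{green}, \ref{osc} and \ref{adm}, every pair of escaping solutions for these coefficients satisfies
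\begin{equation}\label{key}
\eta(\infty)\,(w_1-w_0)+u_0-u_1>0 .
\end{equation}

Suppose that $s$ is the only zero of a solution $z$. We apply \eqref{key} to $z_1(t)=|z(s+t)|$ and $z_0(t)=|z(s-t)|$. Here $u_0=u_1$, and $\eta(\infty)\ge0$, so that $w_+>w_-$. The case $-\pi<s<0$ follows by considering $z(-t)$. If $s\in\pi\Z$, then $z(2s-t)=-z(t)$ by uniqueness, and $w_+=w_-$. This proves (a).

Next we apply \eqref{key} to the two parabolic solutions. Then $w_0=w_1=0$, $u_0=v(-s)$ and $u_1=v(s)$, which gives $v(s)<v(-s)$. Formula \eqref{vp} and Lemmas \ref{osc} and \ref{adm} give $v'(0)<0<v'(\pi)$. This proves (b). \qed

\section{Proof in the case of many crossings}\label{s5}

In this section we prove Theorem \ref{main2}. Put $D(s)=v(s)-v(-s)$. By Theorem \ref{main1}, this periodic $\mathcal C^1$ function vanishes exactly on $\pi\Z$, and its zeros are simple. We choose the constants in the following order.
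\begin{itemize}
\item Take $\delta\in\,]0,\frac14[$ and $c>0$ such that $|D'|\ge4c$ on each $J_n=[n\pi-\delta,n\pi+\delta]$.
\item Take $\ve\in\,]0,2c\delta]$ such that $|D|>2\ve$ outside the union of the $J_n$.
\item By Lemma \ref{arcs}, take $m\ge3$ such that $|R|\le\ve$ and $|\partial_sR|,|\partial_{s'}R|\le c/2$ whenever $s'-s\ge(m-1)\pi$.
\end{itemize}

Consider times $(t_j)_{j\in K}$ with $t_{j+1}-t_j\ge(m-1)\pi$. We join consecutive times by arcs with alternating signs. At each finite end of $K$ we attach the escaping solution with the prescribed excess. By Lemma \ref{shoot}, every solution with these zeros and excesses has this form, up to sign. Conversely, the function so obtained solves \eqref{sit} if and only if the speeds agree at each $t_j$. This condition reads
\begin{equation}\label{match}
D(t_j)=R(-t_j,-t_{j-1})-R(t_j,t_{j+1}),\qquad j\in K .
\end{equation}
Here the first term on the right is replaced by $\beta_-$ if $j=\min K$. Likewise $R(t_j,t_{j+1})$ is replaced by $\beta_+$ if $j=\max K$.

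Given an $m$-code, let $X=\prod_{j\in K}J_{n_j}$ with the supremum distance. Consecutive coordinates of a point of $X$ differ by at least $(m-1)\pi$. On $X$ the right-hand side of \eqref{match} is bounded by $2\ve\le4c\delta$, and it is Lipschitz with constant $2c$. The restriction of $D$ to $J_{n_j}$ is one-to-one and its image contains $[-4c\delta,4c\delta]$. Its inverse is Lipschitz with constant $1/(4c)$. Applying this inverse turns \eqref{match} into a fixed point equation for a map of $X$ into itself with Lipschitz constant $1/2$. The contraction principle proves (i).

A solution as in (ii) satisfies \eqref{match}. Hence $|D(t_j)|\le2\ve$, and $t_j\in J_{n_j}$ for some integer $n_j$. Since $t_{j+1}-t_j\ge m\pi$ and $2\delta<\pi$, these integers form an $m$-code. This proves (ii). \qed

\section{Miscellaneous remarks}\label{s6}

\subsection{Moser's sequences and final motions}

Let $(s_j)$ be a sequence of integers with $s_j\ge m$, and choose a code with $n_{j+1}-n_j=2s_j+1$. The corresponding solution satisfies
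$$
\left\lfloor\frac{t_{j+1}-t_j}{2\pi}\right\rfloor=s_j\qquad\text{for all }j .
$$
This is the conclusion of Moser's theorem \cite[Chapter III]{Mo}, now valid for every $e\in\,]0,1[$. If $n_{j+p}=n_j+2l$ for all $j\in\Z$, then uniqueness gives $z(t+2l\pi)=\pm z(t)$, and the solution is periodic.

An arc of duration $T$ has height at most $T\max v$. On the other hand, Sturm comparison shows that an arc of height $Z$ has duration at most $\pi(Z^2+1)^{3/4}$. So an infinite end of the code produces a bounded motion if its gaps are bounded. Otherwise it produces an oscillatory motion, with $\limsup|z|=\infty$ and $\liminf|z|=0$. A finite end produces a parabolic or a hyperbolic motion, according to the excess. The two ends can be chosen independently. Therefore all sixteen combinations of past and future behaviour occur for every eccentricity.

\subsection{Absence of first integrals}

The following consequence is obtained by Moser's argument \cite{Mo}, which we adapt to our coding.

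\begin{proposition}
Let $e\in\,]0,1[$. A real-analytic function $I(t,z,\dot z)$ on $\R^3$ which is $2\pi$-periodic in $t$ and constant along the solutions of \eqref{sit} is constant.
\end{proposition}

\begin{proof}
For each $m$-code indexed by $\Z$, take the solution with $\dot z(t_0)>0$. Let $\Lambda\subset\R^2$ be the set of the points $(t_0,\dot z(t_0))$ so obtained, and put $F(s,u)=I(s,0,u)$. For two codes write $\Delta_j=|t_j-t_j'|$. If the codes agree at $j-1$, $j$ and $j+1$, then \eqref{match} gives
\begin{equation}\label{loc}
\Delta_j\le\tfrac12\max(\Delta_{j-1},\Delta_{j+1}).
\end{equation}
Hence the crossing time and speed at index $j$ are arbitrarily close for two codes which agree on a long enough window around $j$.

Given two codes, we can form a third which agrees with the first on a long window around $0$. We can also make it agree, on a later long window, with a copy of the second shifted by even integers in index and in value. Since $I$ is periodic and constant along the third solution, it follows that $F$ is constant on $\Lambda$.

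Fix a point of $\Lambda$. We change its code by adding $1$ to $n_j$ for all $j\ge L$, and we let $L\to\infty$. The new points converge to the given one. By \eqref{loc} they satisfy $\Delta_{-1}\le\frac12\Delta_0$. Moreover $\Delta_0\neq0$, since otherwise the two solutions would share an arc and coincide. We have $\dot z(t_0)=v(-t_0)+R(-t_0,-t_{-1})$. So these points approach the given one with slopes whose limit values lie within $c$ of $-v'(-t_0)$.

Changing the remote past instead gives limit slopes within $c$ of $v'(t_0)$. The numbers $v'(t_0)$ and $-v'(-t_0)$ differ by $|D'(t_0)|\ge4c$. So $\Lambda$ has two distinct limit directions at each of its points. Every $\mathcal C^1$ function which is constant on $\Lambda$ therefore has zero gradient there. By induction all derivatives of $F$ vanish on $\Lambda$, and $F$ is constant. Every nontrivial solution has a zero, so $I$ is constant too.
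\end{proof}

\subsection{Scope of the method}

Kepler's equation enters the proofs only through a few properties of $\rho=r^2$. They are positivity, evenness, periodicity, the bounds $\rho\le1$ and $|\dot\rho|\le\frac12$, and \eqref{mono}. Both theorems therefore hold for every $\mathcal C^1$ coefficient with these properties.

The estimates of Lemma \ref{shape} do not depend on $e$. The constants in Theorem \ref{main2} do, and we have not made them explicit. We also say nothing about a third body of positive mass. Nor do we address Kolmogorov's question of whether the set of all oscillatory motions has measure zero, since such motions may have short excursions between the long ones.

\end{document}
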